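\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}

\title{Optimal rates for the characteristic time approximation of LRU caches under stationary requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The miss ratio of a least recently used (LRU) cache of capacity $C$ is usually computed through the characteristic time approximation. For general stationary request streams, its existing justification restricts the popularities, the size of the catalogue and the tails of the inter-request times. We show that, for the overall miss ratio, none of these restrictions is needed. The approximation converges uniformly over all independent stationary streams with inter-request distributions in a given scale-invariant family if and only if this family is equicontinuous in logarithmic time. We also determine the worst-case rate for every H\"older smoothness $\beta>0$. It is $C^{-\beta/(2\beta+2)}$ in general, and $C^{-\beta/(\beta+2)}$ under a tail condition satisfied by the usual models. Renewal streams attain both rates. The proofs rely on a local analysis of the number of recently requested contents.
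\end{abstract}

\section{Introduction and motivation}

An LRU cache of capacity $C$ stores the $C$ distinct contents that were requested most recently. Its miss ratio is the proportion of requests for contents which are not stored. Exact formulas for this ratio are of no use for large caches. In practice the cache is therefore replaced by a time-to-live (TTL) cache, which keeps each content for a fixed time after its last request, this time being tuned so that $C$ contents are stored on average. The TTL cache is the working set model of \citet{DS}. Its use as an approximation of LRU is due to \citet{Fagin} and to \citet{Che}.

Let us describe the model. The catalogue has $n\le\infty$ contents, and $C$ is an integer with $1\le C<n$. Content $i$ is requested at the points of a stationary simple point process on $\R$, almost surely non-empty, with intensity $\lambda_i>0$. We assume that $\Lambda:=\sum_i\lambda_i<\infty$ and, except in Proposition~\ref{prop:dep}, that the streams are independent. We call such a collection a \emph{workload}. Let $G_i$ be the Palm distribution function of the time between two requests for content $i$. The \emph{age} $A_i$ of content $i$ is the time elapsed at a fixed instant since its last request. Its distribution function is
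\[
\hat G_i(t)=\lambda_i\int_0^t\bar G_i(s)\,ds,\qquad \bar G_i:=1-G_i ,
\]
see \citet[Chapter 1]{BB}. With the popularities $p_i=\lambda_i/\Lambda$, we set
\begin{equation}\label{eq:K}
G:=\sum_i p_iG_i,\qquad K(t):=\sum_i\hat G_i(t)=\Lambda\int_0^t\bar G(s)\,ds .
\end{equation}
Thus $K(t)$ is the mean number of distinct contents requested in a window of length $t$. The function $K$ is concave and increases strictly until it reaches $n$. For $u\in[0,n)$, the \emph{characteristic time} and the TTL miss ratio at capacity $u$ are
\[
t(u):=K^{-1}(u),\qquad m(u):=\bar G(t(u)),
\]
and we put $m(u)=0$ for $u\ge n$. Let $M(C)$ be the stationary miss ratio of LRU. This paper studies the error
\[
\Delta(C):=M(C)-m(C).
\]

For independent references, or Poisson streams, the approximation was justified in a scaling limit by \citet{Fagin}, and its accuracy was explained by \citet{FRR}. Finer estimates exist in that case, see for instance \citet{Brenner}, and we do not aim at improving them. Real traffic is bursty, however, and the approximation is routinely applied to other streams \citep{GLM,GVH}. Limit theorems for particular models and scalings are given by \citet{Osogami} and \citet{LT}.

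To our knowledge, the most general result is that of \citet{JNT}. They prove convergence, content by content, for independent stationary ergodic streams. Besides the equicontinuity of the normalized inter-request distributions, they assume a common integrable bound on the tails of these distributions, a bound on $C/n$, and a regularity condition on the tail of the popularities. Their rates are powers of $(\log C)/C$ with exponent at most $1/2$, and they are not shown to be optimal. Two questions remain: which of these hypotheses are needed, and how large can the error really be? We answer both for the overall miss ratio.

The hypotheses on tails and popularities serve to make the random eviction time concentrate around $t(C)$. Without them it need not concentrate. We avoid this difficulty by measuring ages in units of capacity, that is, by considering the variables $K(A_i)$. The number of these variables below $u$ has mean exactly $u$, so their $C$-th smallest value is close to $C$ for every workload. The problem is then reduced to the regularity of the curve $m$ near $C$. This curve may be irregular, but we show that it can only be so where it is small.

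We control order statistics through the associated counting process, keeping its local variance, and we convert their deviations into rates by a modulus of continuity. This scheme is used by \citet{CMM} for averages of nearest neighbor distances. The representation of LRU misses by order statistics of ages is classical, see \citet{FRR} and \citet{JNT}.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:info} explains what their assumptions mean for concrete workloads. The proofs are in Appendix~\ref{app:proofs}, and the facts we need about sums of Bernoulli variables are recalled in Appendix~\ref{app:bern}.

\medskip
{\it Notation.} We write $a\wedge b=\min(a,b)$ and $a_+=\max(a,0)$. The letter $c$ denotes positive constants which may change from line to line. They are absolute unless a subscript or the context says otherwise. The notation $a\lesssim b$ means $a\le cb$, where $c$ depends only on the parameters $\beta,L,\kappa$ introduced below.

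\section{Main results}\label{sec:main}

\subsection{A criterion for uniform convergence}

Multiplying the popularity of a content amounts to rescaling its time axis. It is therefore natural to measure regularity in logarithmic time. For a distribution function $F$ on $(0,\infty)$, let
\[
\omega_F(\delta):=\sup_{t>0}\ \{F(te^\delta)-F(t)\}.
\]
Let $\mathcal G$ be a non-empty family of distributions on $(0,\infty)$ with finite means, closed under rescaling of time. We put $\omega_{\mathcal G}=\sup_{F\in\mathcal G}\omega_F$, and we denote by $\mathcal E_{\mathcal G}(C)$ the supremum of $|\Delta(C)|$ over all workloads with $n>C$ and all $G_i$ in $\mathcal G$.

\begin{Theo}\label{th:criterion}
\begin{enumerate}
\item For every workload, every $C$ and every $\delta\in(0,1]$,
\begin{equation}\label{eq:universal}
|\Delta(C)|\le \omega_G(\delta)+\frac{c}{\delta\sqrt C}.
\end{equation}
\item We have $\limsup_{C\to\infty}\mathcal E_{\mathcal G}(C)\ge \omega_{\mathcal G}(0^+)/12$.
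\end{enumerate}
Consequently, $\mathcal E_{\mathcal G}(C)\to0$ if and only if $\omega_{\mathcal G}(0^+)=0$.
\end{Theo}

The last assertion follows from the two items because $\omega_G\le\sum_ip_i\omega_{G_i}$.

\begin{Remark}
Suppose that the distributions $G_i$, normalized to have mean one, are uniformly equicontinuous in the ordinary sense. They are then equicontinuous in logarithmic time, since their tails beyond $R$ are at most $1/R$. So the equicontinuity assumption of \citet{JNT} is by itself sufficient for the convergence of the overall miss ratio.
\end{Remark}

\begin{Remark}
If every $G_i$ is a rescaling of one distribution $F$, the approximation converges uniformly over all popularities if and only if $F$ has no atom.
\end{Remark}

\subsection{Local analysis for smooth inter-request distributions}

Let $\beta>0$ and $L\ge1$. We say that $F$ belongs to $\HH(\beta,L)$ if, for every $s_0\in\R$, there is a polynomial $P$ of degree less than $\beta$ such that
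\[
|\bar F(e^s)-P(s)|\le L|s-s_0|^\beta\qquad\text{for all } s\in\R .
\]
By Taylor's formula, this holds when $s\mapsto\bar F(e^s)$ lies in the usual H\"older ball with smoothness $\beta$ and radius $L$.

For $u\in(0,n)$ we introduce
\begin{gather*}
V(u):=\sum_i\hat G_i(t(u))\{1-\hat G_i(t(u))\},\qquad \sigma(u):=\sqrt{1+V(u)},\\
B(u):=\Lambda\,t(u)\,m(u),\qquad w(u):=B(u)\,\{m(u)/L\}^{1/\beta}.
\end{gather*}
Here $V(u)$ is the variance of the occupancy of the TTL cache, and $B(u)$ is its mean number of misses per characteristic time. The length $w(u)$ is a range of capacities over which $m$ changes by at most a bounded factor. Since $K(t)\le\Lambda t$, we always have
\begin{equation}\label{eq:crude}
V(u)\le u,\qquad B(u)\ge u\,m(u).
\end{equation}

\begin{Theo}\label{th:local}
Assume that $G\in\HH(\beta,L)$ and let $\gamma=\beta\wedge2$. Then, with $\sigma=\sigma(C)$ and $w=w(C)$,
\begin{equation}\label{eq:local}
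|\Delta(C)|\le c_\beta\, m(C)\left\{\Big(\frac\sigma w\Big)^{\gamma}+\Big(\frac\sigma w\Big)^{\beta}+\frac{\mathbf 1_{\beta>1}}{w}\right\}.
\end{equation}
\end{Theo}

This bound on the relative error is non asymptotic, and it only involves quantities of the TTL model.

\begin{Remark}
If $m(C)\ge m_0>0$, then \eqref{eq:crude} and \eqref{eq:local} give $|\Delta(C)|\le c_{\beta,L,m_0}C^{-(\beta\wedge2)/2}$. For $\beta\ge2$, the error is thus $O(1/C)$ as long as the miss ratio stays away from zero, whatever the popularities and the tails.
\end{Remark}

\subsection{Worst-case rates}

The bound \eqref{eq:local} deteriorates when the miss ratio is small, and this regime determines the worst case. The rate depends on whether the following tail condition holds for some $\kappa\ge1$:
\begin{equation}\label{eq:R}
\hat G_i(t)\{1-\hat G_i(t)\}\le\kappa\,\lambda_i t\,\bar G_i(t)\qquad\text{for all $i$ and all $t>0$.}\tag{$\mathrm T_\kappa$}
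\end{equation}
Summing over $i$, we see that \eqref{eq:R} implies $V\le\kappa B$.

\begin{Theo}\label{th:rates}
Let $\beta>0$. For every workload with $G\in\HH(\beta,L)$ and every $C$,
\begin{equation}\label{eq:rateA}
|\Delta(C)|\le c_{\beta,L}\;C^{-\frac{\beta}{2\beta+2}} .
\end{equation}
If moreover \eqref{eq:R} holds, then
\begin{equation}\label{eq:rateB}
|\Delta(C)|\le c_{\beta,L,\kappa}\;C^{-\frac{\beta}{\beta+2}} .
\end{equation}
\end{Theo}

Neither bound can be improved, even by a logarithmic factor.

\begin{Prop}\label{prop:lower}
For every $\beta>0$ there are constants $L_0$, $\kappa_0$, $C_0$ and $c_\beta>0$ such that, for every $C\ge C_0$, the following workloads exist. Both consist of finitely many renewal streams with all $G_i$ in $\HH(\beta,L_0)$.
\begin{enumerate}
\item A workload of $2C$ equally popular contents with $\Delta(C)\ge c_\beta\,C^{-\beta/(2\beta+2)}$.
\item A workload satisfying $(\mathrm T_{\kappa_0})$ with $\Delta(C)\ge c_\beta\,C^{-\beta/(\beta+2)}$.
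\end{enumerate}
\end{Prop}

\begin{Remark}
For $\beta=1$, the optimal rates are $C^{-1/4}$ and $C^{-1/3}$. Both are slower than the rate $C^{-1/2}$ that the central limit theorem suggests. As $\beta\to\infty$, the first exponent tends to $1/2$ and the second one tends to $1$.
\end{Remark}

\subsection{Individual contents and dependent streams}

For a single content, some condition on the workload cannot be avoided. Take $C-1$ Poisson streams with rates tending to infinity, and two Poisson streams with rates $1$ and $2$. For the content with rate $1$, the LRU hit probability tends to $1/3$ and the TTL one tends to $(3-\sqrt5)/2$, for every $C$. A doubling condition on $K$ is enough to exclude this. Let $M_i(C)$ be the LRU miss probability of content $i$.

\begin{Prop}\label{prop:indiv}
Assume that $K(2t(C))\ge(1+b)C$ for some $b>0$, and that $G_i\in\HH(\beta,L)$ with $\beta\le1$. Then
\[
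|M_i(C)-\bar G_i(t(C))|\le cL\,(b\sqrt C)^{-\beta}.
\]
\end{Prop}

Finally, the sufficiency part of Theorem~\ref{th:criterion} needs little independence. Suppose only that the streams are jointly stationary, with no simultaneous requests. Let $\P^0$ be the Palm probability of their superposition. Let $W(t)$ be the number of distinct contents requested in $[-t,0)$, other than the one requested at time $0$.

\begin{Prop}\label{prop:dep}
For every $x\in(0,C/2]$ and every $\delta\in(0,1]$,
\[
|\Delta(C)|\le\omega_G(\delta)+\frac{2x}{\delta C}+\P^0\{W(t(C-x))\ge C\}+\P^0\{W(t(C+x))<C\},
\]
where the last term is omitted if $C+x\ge n$.
\end{Prop}

For instance, suppose that the catalogue splits into independent groups of at most $g$ contents, with arbitrary dependence inside the groups. The contents outside the group of the request contribute to $W(t)$ a count with mean in $[K(t)-g,K(t)]$ and variance at most $gK(t)$. By Chebyshev's inequality, the approximation then converges under equicontinuity as soon as $g=o(C)$.

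\section{What the assumptions say about a workload}\label{sec:info}

\subsection{Regularity does not depend on the popularities}

A rescaling of time is a translation in logarithmic time. Hence $\omega_F$ and the class $\HH(\beta,L)$ are invariant under rescaling, and so is \eqref{eq:R}.

\begin{Lemma}\label{lem:mix}
If every $G_i$ belongs to $\HH(\beta,L)$, then so does $G$.
\end{Lemma}
\begin{proof}
Fix $s_0$ and let $P_i$ be the polynomial associated with $G_i$. It is bounded by $1+L$ on $[s_0,s_0+1]$, so its coefficients are bounded uniformly in $i$. Therefore $\sum_ip_iP_i$ is a polynomial of degree less than $\beta$, and it has the required property.
\end{proof}

It is thus enough to check the assumptions on the shapes of the inter-request distributions. The rates $\lambda_i$ play no role.

\subsection{The tail condition}

Condition \eqref{eq:R} fails when very rare and very long silences account for a large share of the time. It holds in the following standard situations.

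\begin{Lemma}\label{lem:tail}
Let $F$ have mean $1/\lambda$ and age distribution $\hat F$. Then $F$ satisfies \eqref{eq:R}
\begin{enumerate}
\item with $\kappa=1$, if $\int_t^\infty\bar F\le\bar F(t)/\lambda$ for all $t$, in particular if $F$ is exponential;
\item with $\kappa=\lambda$, if $F$ is supported in $[0,1]$;
\item with some finite $\kappa$, if $\bar F>0$ and $\int_t^\infty\bar F=O(t\bar F(t))$ as $t\to\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We always have $\hat F(t)\le\lambda t$. In the first case $1-\hat F\le\bar F$, and in the second case $1-\hat F\le\lambda\bar F$. In the third case, $1-\hat F(t)\le\kappa\lambda t\bar F(t)$ for $t\ge t_0$, while $\hat F(t)\le\lambda t\bar F(t)/\bar F(t_0)$ for $t\le t_0$.
\end{proof}

The gamma, Weibull and lognormal distributions, and the Lomax distributions with finite mean, fall under the third case. In logarithmic time they have bounded derivatives of all orders. For workloads built from finitely many such shapes, Theorem~\ref{th:rates} gives $|\Delta(C)|=O(C^{-1+\eta})$ for every $\eta>0$, uniformly over all popularities and catalogues.

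\subsection{Where the exponents come from}

The following informal computation motivates the examples of Proposition~\ref{prop:lower}. Suppose that the inter-request times of the popular contents are bounded, and that $\bar G$ vanishes to order $\beta$ at the end of their support. At a logarithmic distance $\delta$ from this endpoint, the miss ratio is about $\delta^\beta$, and about $C\delta^{1+\beta}$ popular contents are absent from the cache. If $t(C)$ is at the endpoint, the TTL cache never misses a popular content. The LRU cache does, because the other contents take a random amount of room, with fluctuations of order $\sigma$. This leads to $C\delta^{1+\beta}\approx\sigma$. In general $\sigma$ can be of order $\sqrt C$, which gives \eqref{eq:rateA}. Under \eqref{eq:R}, contents which create variance also create misses. Then $\sigma^2$ is at most of order $C\delta^\beta$ in the relevant regime, which gives \eqref{eq:rateB}.

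\section{Conclusion}

For independent stationary streams, the uniform validity of the characteristic time approximation of the miss ratio is equivalent to equicontinuity in logarithmic time. Its worst-case error is now known up to constants in every H\"older class, with and without a tail condition. The worst cases occur at small miss ratios, and Theorem~\ref{th:local} gives a better bound elsewhere.

We have not tried to optimize the constants. For dependent streams we only give a sufficient condition for convergence, and the optimal rates in that setting remain to be found.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Preliminary results}

\subsubsection*{Ages in units of capacity}

Let $(A_i)$ be the independent stationary ages and put $U_i=K(A_i)$. Almost surely $U_i<n$ and $A_i=t(U_i)$. The functions $q_i(u)=\P(U_i\le u)=\hat G_i(t(u))$ are continuous and non decreasing, and
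\begin{equation}\label{eq:sumq}
\sum_iq_i(u)=u\qquad\text{for } u\in[0,n).
\end{equation}
Let $N_u=\#\{i:U_i\le u\}$, and let $N_u^{-i}$ be the same count without content $i$. The variable $N_u$ is a sum of independent Bernoulli variables, with mean $u$ and variance $V(u)$. By \eqref{eq:sumq},
\begin{equation}\label{eq:Vlip}
|V(u)-V(u')|\le\sum_i|q_i(u)-q_i(u')|=|u-u'| .
\end{equation}
We write $U_{(1)}<U_{(2)}<\cdots$ and $A_{(1)}<A_{(2)}<\cdots$ for the order statistics. Let $\tau_i$ be the $C$-th smallest of the ages $(A_j)_{j\ne i}$.

\begin{Lemma}\label{lem:sandwich}
We have $M_i(C)=\E\bar G_i(\tau_i)$ and
\[
\E\, m(U_{(C+1)})\le M(C)\le\E\, m(U_{(C)}).
\]
\end{Lemma}
\begin{proof}
A typical request is for content $i$ with probability $p_i$. Given this, the time $D_i$ since the previous request for $i$ has distribution $G_i$, and the other streams are independent of $D_i$ and keep their stationary laws \citep[Chapter 1]{BB}. The request is a miss if and only if at least $C$ other contents were requested in the meantime, that is, if and only if $\tau_i<D_i$. This gives the first formula, and $M(C)=\E\sum_ip_i\bar G_i(\tau_i)$. It remains to note that $A_{(C)}\le\tau_i\le A_{(C+1)}$ for every $i$, and that $\bar G(A_{(j)})=m(U_{(j)})$.
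\end{proof}

\subsubsection*{Fluctuations and bias of the order statistics}

\begin{Lemma}\label{lem:moments}
Let $j\in\{C,C+1\}$ and $q>0$.
\begin{enumerate}
\item For $0<u_0\le C$ and $x>0$,
\[
\P(U_{(C)}\le u_0-x)\le\exp\Big(-\frac{x^2}{2V(u_0)+3x}\Big).
\]
Hence $\E(u_0-U_{(C)})_+^q\le c_q\,\sigma(u_0)^q$.
\item $\E|U_{(j)}-C|^q\le c_q\,\sigma(C)^q$.
\item $|\E U_{(j)}-C|\le c$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. We may assume that $u=u_0-x\ge0$. The event $\{U_{(C)}\le u\}=\{N_u\ge C\}$ implies $N_u-u\ge x$. We apply Bernstein's inequality \eqref{eq:bernstein}, with $V(u)\le V(u_0)+x$ by \eqref{eq:Vlip}. The resulting bound is at most $e^{-x^2/(4V(u_0))}+e^{-x/6}$, and integration gives the moments.

2. If $u=C+x<n$, the event $\{U_{(C+1)}>u\}=\{N_u\le C\}$ is bounded in the same way, with $u_0=C$. If $u\ge n$, it is empty. Since $U_{(C)}\le U_{(C+1)}$, both tails of both variables are controlled.

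3. Exactly $C$ contents $i$ have fewer than $C$ indices $l\neq i$ with $U_l<U_i$. Taking expectations,
\[
C=\sum_i\int_0^n\P(N_u^{-i}<C)\,dq_i(u).
\]
We have $\P(N_u<C)\le\P(N^{-i}_u<C)\le\P(N_u\le C)$, and $\sum_idq_i(u)=du$ by \eqref{eq:sumq}. Therefore
\[
\E U_{(C)}=\int_0^n\P(N_u<C)\,du\;\le\; C\;\le\;\int_0^n\P(N_u\le C)\,du=\E U_{(C+1)} .
\]
It remains to show that the difference $\int_0^n\P(N_u=C)\,du$ is bounded. Write $x=|u-C|$ and $\sigma=\sigma(C)$. If $x\le\sigma^2/2$, then $\sigma^2/2\le\sigma(u)^2\le3\sigma^2/2$ by \eqref{eq:Vlip}, and \eqref{eq:localtail} gives
\[
\P(N_u=C)\le\frac c\sigma\Big(1\wedge\frac{\sigma^2}{x^2}\Big).
\]
If $x>\sigma^2/2$, then $V(u)\le3x$, and \eqref{eq:bernstein} gives $\P(N_u=C)\le e^{-x/7}$. The integrals of these two bounds over $x>0$ are absolute constants.
\end{proof}

\subsubsection*{Regularity of the TTL miss curve}

The next two lemmas do not use independence.

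\begin{Lemma}\label{lem:increment}
For $u\in(0,n)$, $x>0$ and $\delta>0$,
\[
m(u)-m(u+x)\le\omega_G(\delta)+\frac{x}{\delta u}.
\]
\end{Lemma}
\begin{proof}
Let $t=t(u)$ and $\varepsilon=x/(\delta u)$. If $\bar G(te^\delta)\le\varepsilon$, then $m(u)\le\omega_G(\delta)+\varepsilon$. Otherwise $K(te^\delta)<n$ and, since $\Lambda t\ge u$,
\[
K(te^\delta)-K(t)\ge\Lambda\varepsilon t(e^\delta-1)\ge\varepsilon\delta u=x .
\]
Then $t(u+x)\le te^\delta$, so that $m(u+x)\ge m(u)-\omega_G(\delta)$.
\end{proof}

\begin{Lemma}\label{lem:taylor}
Assume that $G\in\HH(\beta,L)$, and let $\gamma=\beta\wedge2$ and $u_0\in(0,n)$. There is a number $a$, with $|a|\le c_\beta$ and $a=0$ if $\beta\le1$, such that for all $u\in[0,n)$,
\begin{equation}\label{eq:taylor}
\Big|\frac{m(u)}{m(u_0)}-1-az\Big|\le c_\beta\,(|z|^\gamma+|z|^\beta),\qquad\text{where } z=\frac{u-u_0}{w(u_0)} .
\end{equation}
In particular, $m(u)\le c_\beta\, m(u_0)(1+|z|^\beta)$.
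\end{Lemma}
\begin{proof}
All constants depend on $\beta$ only. Let $\mu=m(u_0)>0$, $T=t(u_0)$ and $r=(\mu/L)^{1/\beta}\le1$. Define $R(y)=\bar G(Te^{ry})/\mu$ for $y\in\R$.

\smallskip
\emph{Expansion in logarithmic time.} Since $Lr^\beta=\mu$, there is a polynomial $P$ of degree less than $\beta$ such that $|R(y)-P(y)|\le|y|^\beta$ for all $y$. By monotonicity, $0\le R\le1$ on $[0,\infty)$. Thus $|P|\le2$ on $[0,1]$, and the coefficients of $P$ are bounded by a constant. (Derivative bounds of this type for non negative functions go back to \citealp{Glaeser}.) We have $P(0)=1$. With $a=P'(0)$, we obtain
\begin{equation}\label{eq:Rexp}
|R(y)-1-ay|\le c(|y|^\gamma+|y|^\beta),\qquad R(y)\le c(1+|y|^\beta).
\end{equation}
Now let $y\in[-\infty,\infty)$ be defined by $t(u)=Te^{ry}$. Then $m(u)/\mu=R(y)$, with $R(-\infty)=1/\mu$, and \eqref{eq:K} gives
\begin{equation}\label{eq:z}
z=\int_0^ye^{rs}R(s)\,ds .
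\end{equation}

\emph{Small $z$.} By \eqref{eq:Rexp}, there is $y_0\in(0,1]$, depending on $\beta$ only, such that $1/2\le e^{rs}R(s)\le2$ for $|s|\le y_0$. If $|z|\le y_0/2$, it follows that $|y|\le2|z|\le y_0$. When $\beta\le1$, \eqref{eq:taylor} now follows from \eqref{eq:Rexp}. When $\beta>1$, we also have $|e^{rs}R(s)-1|\le c|s|$ for $|s|\le y_0$. Hence $|z-y|\le cz^2\le c|z|^\gamma$, and \eqref{eq:taylor} follows again.

\smallskip
\emph{Large $z$.} If $|z|>y_0/2$, then $1+|az|\le c|z|^\beta$, because $a=0$ for $\beta\le1$. So it suffices to prove that $R(y)\le c|z|^\beta$. For $z>0$ this is clear, as $R(y)\le1$. For $z<0$ we have $R\ge1$ on $(y,0]$, and \eqref{eq:z} yields $|z|\ge(1-e^{ry})/r$. If $r|y|\le1$, then $|y|\le2|z|$ and we use \eqref{eq:Rexp}. If $r|y|>1$, then $|z|\ge1/(2r)$ and
\[
R(y)\le\frac1\mu=\frac1{Lr^\beta}\le(2|z|)^\beta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:criterion}}

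\subsubsection*{Upper bound}

For every $u\in[0,n)$ and $\delta\in(0,1]$,
\[
|m(u)-m(C)|\le\omega_G(\delta)+\frac{2|u-C|}{\delta C}.
\]
This is Lemma~\ref{lem:increment} if $u\ge C/2$, and otherwise the right hand side is at least one. We take $u=U_{(C)}$ and $u=U_{(C+1)}$. Lemmas~\ref{lem:sandwich} and~\ref{lem:moments}, together with $\sigma(C)^2\le2C$, give \eqref{eq:universal}.

\subsubsection*{Lower bound}

Assume that $\eta=\omega_{\mathcal G}(0^+)>0$, and let $v\ge 2/\eta$ be large. Choose $F\in\mathcal G$, rescaled so that $F(e^{1/v})-F(1)\ge\eta/2$. By Markov's inequality, the inverse $\lambda$ of its mean satisfies $\lambda\le2/\eta$. The workload consists of two classes of renewal streams.
\begin{itemize}
\item There are $\lceil v/\lambda\rceil$ streams with distribution $F$. Their total rate lies in $[v,2v]$.
\item There are $n_2\ge6v$ streams with a distribution $F_2\in\mathcal G$, obtained by rescaling $F$ to have rate $v/n_2$. We take $n_2$ so large that $\bar F_2(3)\ge1/2$.
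\end{itemize}
Then $\Lambda\le3v$, and $vt/(2n_2)\le\hat F_2(t)\le1/2$ for $t\le3$. Let $u=K(1)$ and $u'=K(e^{1/v})$. We have $v/2\le u\le3v$ and $u'-u\le6$. The integers $C=\lfloor u\rfloor$ and $C'=\lceil u'\rceil$ thus satisfy $C'\le C+8<n$ for large $v$. The first class carries at least one third of the requests, so
\begin{equation}\label{eq:jump}
m(C)-m(C')\ge m(u)-m(u')\ge\eta/6 .
\end{equation}

We now show that $M$ has no such jump. Let $X_i(t)=\#\{l\ne i:A_l\le t\}$. As in Lemma~\ref{lem:sandwich},
\[
M(C)-M(C')=\sum_ip_i\,\P\{C\le X_i(D_i)<C'\}\le\sup_{i,\,t}\,\P\{C\le X_i(t)<C'\}.
\]
We distinguish three ranges of $t$.
\begin{itemize}
\item If $t<1/100$, the mean and the variance of $X_i(t)$ are at most $3v/100$, whereas $C\ge v/2-1$. The probability is $O(1/v)$ by Chebyshev's inequality.
\item If $1/100\le t\le3$, the second class gives $X_i(t)$ a variance of at least $cv$. The probability is $O(v^{-1/2})$ by \eqref{eq:anti}.
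\item If $t>3$, the probability is at most $\P\{X_i(3)<C'\}$. Here $\E X_i(3)\ge K(3)-1\ge u+v-1$, the variance is at most $9v$, and $C'\le u+7$. The probability is $O(1/v)$.
\end{itemize}
Comparing with \eqref{eq:jump}, we find $\max(|\Delta(C)|,|\Delta(C')|)\ge\eta/12-O(v^{-1/2})$. Since $C\to\infty$ with $v$, the proof is complete.

\subsection{Proof of Theorem~\ref{th:local}}

Let $j\in\{C,C+1\}$. We apply Lemma~\ref{lem:taylor} with $u_0=C$ and $u=U_{(j)}$, and take expectations:
\[
\Big|\frac{\E\,m(U_{(j)})}{m(C)}-1\Big|\le\frac{|a|\,|\E U_{(j)}-C|}{w}+c_\beta\left\{\frac{\E|U_{(j)}-C|^\gamma}{w^\gamma}+\frac{\E|U_{(j)}-C|^\beta}{w^\beta}\right\}.
\]
By items 2 and 3 of Lemma~\ref{lem:moments}, the right hand side is at most a constant times the bracket in \eqref{eq:local}. We conclude with Lemma~\ref{lem:sandwich}.

\subsection{Proof of Theorem~\ref{th:rates}}

Let $\varepsilon=C^{-\beta/(2\beta+2)}$ in the general case and $\varepsilon=C^{-\beta/(\beta+2)}$ under \eqref{eq:R}. We first consider a capacity $u\in[C/2,C]$ such that $\mu:=m(u)\ge\varepsilon$. By \eqref{eq:crude}, $B(u)\ge C\mu/2$.

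In the general case, $\sigma(u)^2\le2C$ and $\varepsilon^{1+1/\beta}=C^{-1/2}$. Hence
\[
\frac{\sigma(u)}{w(u)}\lesssim\frac{1}{\sqrt C\,\mu^{1+1/\beta}}=\Big(\frac\varepsilon\mu\Big)^{1+1/\beta}.
\]
Under \eqref{eq:R}, we have $B(u)\ge C\varepsilon/2\ge1/2$, so that $\sigma(u)^2\le1+\kappa B(u)\lesssim B(u)$. Since $\varepsilon^{1+2/\beta}=1/C$,
\[
\frac{\sigma(u)}{w(u)}\lesssim\frac1{\sqrt{B(u)}\,\mu^{1/\beta}}\lesssim\Big(\frac\varepsilon\mu\Big)^{1/2+1/\beta}.
\]
Now $\gamma(1/2+1/\beta)\ge1$ and $\beta\ge\gamma$. In both cases we therefore have
\begin{equation}\label{eq:key}
\Big(\frac{\sigma(u)}{w(u)}\Big)^\gamma+\Big(\frac{\sigma(u)}{w(u)}\Big)^\beta\lesssim\frac\varepsilon\mu,
\qquad
\frac{\mu}{w(u)}\lesssim\frac1{C\varepsilon^{1/\beta}}\le\varepsilon .
\end{equation}

\paragraph{$\bullet$ Case $m(C)\ge\varepsilon$.} Theorem~\ref{th:local} and \eqref{eq:key} with $u=C$ give $|\Delta(C)|\lesssim\varepsilon$.

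\paragraph{$\bullet$ Case $m(C)<\varepsilon$.} It suffices to show that $M(C)\lesssim\varepsilon$. If $m(C/2)\le\varepsilon$, Lemma~\ref{lem:sandwich} and item 1 of Lemma~\ref{lem:moments} yield
\[
M(C)\le\varepsilon+\P(U_{(C)}\le C/2)\le\varepsilon+e^{-C/14}\lesssim\varepsilon .
\]
Otherwise, since $m$ is continuous on $(0,n)$, there is $u_0\in(C/2,C)$ with $m(u_0)=\varepsilon$. Using successively Lemma~\ref{lem:sandwich}, Lemma~\ref{lem:taylor} and item 1 of Lemma~\ref{lem:moments},
\[
M(C)\le\E\,m(U_{(C)}\wedge u_0)\lesssim\varepsilon\left\{1+\frac{\E(u_0-U_{(C)})_+^\beta}{w(u_0)^\beta}\right\}\lesssim\varepsilon\left\{1+\Big(\frac{\sigma(u_0)}{w(u_0)}\Big)^\beta\right\}.
\]
The last bracket is bounded, by \eqref{eq:key} with $\mu=\varepsilon$.

\subsection{Proof of Proposition~\ref{prop:lower}}

All constants depend on $\beta$ only. Choose a non increasing function $\psi$, infinitely differentiable except at $0$, equal to $1$ on $(-\infty,-1]$, to $|s|^\beta$ on $[-1/2,0]$, and to $0$ on $[0,\infty)$. Define $F$ by $\bar F(t)=\psi(\log t)$, and let $1/\lambda$ be its mean. This distribution is supported in $[0,1]$, and its age distribution $\hat F$ increases strictly on $[0,1]$. For $0<\delta\le1/2$,
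\begin{equation}\label{eq:F}
\bar F(e^{-\delta})=\delta^\beta,\qquad 1-\hat F(e^{-\delta})\le\lambda\delta^{1+\beta}.
\end{equation}
Both $F$ and the exponential distributions belong to $\HH(\beta,L_0)$ for some $L_0$. By Lemma~\ref{lem:tail}, they satisfy $(\mathrm T_{\kappa_0})$ with $\kappa_0=\lambda$.

\subsubsection*{First workload}

Let $\eta\in(0,1/2)$ and $\theta=\eta/(1-\eta)$. We take $2C$ renewal streams with the common distribution
\[
\bar G(t)=(1-\eta)\bar F(t)+\eta\bar F(\theta t).
\]
As a mixture of two rescalings of $F$, it belongs to $\HH(\beta,L_0)$. Its mean is $2(1-\eta)/\lambda$, and its age distribution is $\hat G(t)=\frac12\hat F(t)+\frac12\hat F(\theta t)$. The characteristic time $T=t(C)$ solves $\hat F(T)+\hat F(\theta T)=1$. Thus $T<1$ and $\hat F(T)\ge1-\hat F(\theta)$. As $\eta\to0$, we get $T\to1$ and $m(C)\le\bar F(T)+\eta\to0$.

Let $\delta=C^{-1/(2\beta+2)}$. By \eqref{eq:F}, $\hat G(e^{-\delta})\ge\pi_C:=\frac12-\frac{\lambda}{2\sqrt C}$. Lemma~\ref{lem:sandwich} gives
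\[
M(C)\ge\bar G(e^{-\delta})\,\P(\tau_1\le e^{-\delta})\ge\frac{\delta^\beta}2\,\P\{\mathrm{Bin}(2C-1,\pi_C)\ge C\}.
\]
This binomial variable has mean $C-\lambda\sqrt C+O(1)$ and variance equivalent to $C/2$. By the central limit theorem, the last probability has a positive limit. So $M(C)\ge c\delta^\beta$ for large $C$, uniformly in $\eta$. Choosing $\eta$ small enough, we obtain $\Delta(C)\ge c\delta^\beta/2$.

\subsubsection*{Second workload}

Let $v=\lfloor C^{2/(\beta+2)}\rfloor$ and $\delta=v^{-1/2}$, so that $v=o(C)$ and $C\delta^{\beta+2}\to1$. We take $C-v$ renewal streams with distribution $F$, and $2v$ Poisson streams with rate $\log2$. Then $\Lambda\sim\lambda C$ and $K(1)=(C-v)+v=C$. Hence
\[
t(C)=1,\qquad \Lambda\, m(C)=v\log2 .
\]
By Lemma~\ref{lem:sandwich}, with $A=A_{(C+1)}$,
\begin{equation}\label{eq:second}
\Lambda\, M(C)\ge(C-v)\lambda\,\E\bar F(A)+2v\log2\;\E\,2^{-A}.
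\end{equation}

We first bound $\E\bar F(A)$. By \eqref{eq:F}, the mean number of renewal streams with age larger than $e^{-\delta}$ is at most $C\lambda\delta^{1+\beta}\sim\lambda\sqrt v$. For large $C$, this number is at most $3\lambda\sqrt v$ with probability at least $1/2$. Independently, the number of Poisson streams with age at most $e^{-\delta}$ is binomial, with mean $v-O(\sqrt v)$ and variance equivalent to $v/2$. It exceeds $v+3\lambda\sqrt v+1$ with a probability bounded away from zero. When both events occur, at least $C+1$ ages are at most $e^{-\delta}$. Therefore $\E\bar F(A)\ge c\delta^\beta$, and the first term of \eqref{eq:second} is at least $c'v$ for some $c'>0$.

Next, fix $x>0$. All the renewal streams have age at most $1$. By the law of large numbers, with probability tending to one, more than $v$ Poisson streams have age at most $1+x$. Hence $\P(A\le1+x)\to1$, and $\liminf\E\,2^{-A}\ge1/2$. We conclude that $\Lambda\Delta(C)\ge(c'-o(1))v$. This proves the claim, since $v/C\sim C^{-\beta/(\beta+2)}$.

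\subsection{Proof of Proposition~\ref{prop:indiv}}

Let $T=t(C)$ and $Z=|K(\tau_i)-C|/(bC)$. By concavity of $K$ and the doubling condition,
\[
|K(t)-C|\ge bC\,|t/T-1|\qquad\text{for } 0\le t\le2T .
\]
If $Z\le1/2$, then $\tau_i<2T$, so $|\tau_i/T-1|\le Z$ and $|\log(\tau_i/T)|\le2Z$. It follows that
\[
|\bar G_i(\tau_i)-\bar G_i(T)|\le L(2Z)^\beta .
\]
This inequality is trivial if $Z>1/2$. Since $U_{(C)}\le K(\tau_i)\le U_{(C+1)}$, item 2 of Lemma~\ref{lem:moments} gives $\E Z\le c/(b\sqrt C)$. We conclude by Jensen's inequality and Lemma~\ref{lem:sandwich}.

\subsection{Proof of Proposition~\ref{prop:dep}}

Under $\P^0$, let $D$ be the time since the previous request for the content requested at time $0$. Its distribution is $G$. A miss with $D\le t$ implies $W(t)\ge C$. Conversely, $D>t$ and $W(t)\ge C$ together imply a miss. Taking $t=t(C-x)$ and $t=t(C+x)$, we get
\[
m(C+x)-\P^0\{W(t(C+x))<C\}\le M(C)\le m(C-x)+\P^0\{W(t(C-x))\ge C\}.
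\]
If $C+x\ge n$, the left inequality is replaced by $m(C+x)=0\le M(C)$. By Lemma~\ref{lem:increment}, both $m(C-x)$ and $m(C+x)$ are within $\omega_G(\delta)+2x/(\delta C)$ of $m(C)$.

\section{Sums of independent Bernoulli variables}\label{app:bern}

Let $X$ be a sum of finitely or countably many independent Bernoulli variables with parameters $q_i$. Assume that its mean is finite, and let $V$ be its variance. Bernstein's inequality \citep[Section 2.8]{BLM} states that, for $x>0$ and for each choice of sign,
\begin{equation}\label{eq:bernstein}
\P\{\pm(X-\E X)\ge x\}\le\exp\Big(-\frac{x^2}{2V+2x/3}\Big).
\end{equation}
We also use two standard local bounds.

\begin{Lemma}
For every integer $j$,
\begin{gather}
\P(X=j)\le\frac c{\sqrt{1+V}},\label{eq:anti}\\
\P(X=j)\le\frac c{\sqrt{1+V}}\left(1\wedge\frac{1+V}{(j-\E X)^2}\right).\label{eq:localtail}
\end{gather}
\end{Lemma}
\begin{proof}
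For $|\theta|\le\pi$,
\[
|\E e^{\mathrm i\theta X}|=\prod_i\{1-4q_i(1-q_i)\sin^2(\theta/2)\}^{1/2}\le e^{-2V\theta^2/\pi^2},
\]
and Fourier inversion gives \eqref{eq:anti}. Each summand has variance at most $1/4$. We can thus write $X=X'+X''$, where the two parts are independent sums of Bernoulli variables with variances at least $V/2-1/4$. If $X=j$, one of the two parts deviates from its mean by at least $|j-\E X|/2$. Applying Chebyshev's inequality to this part and \eqref{eq:anti} to the other one gives \eqref{eq:localtail}.
\end{proof}

\end{document}
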